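\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{{\cal F}}

\title{No Metastable Graviton without Negative Energy:\\
Bounds in Any Number of Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In five-dimensional multi-brane models where gravity is four-dimensional only
at intermediate distances, the radion is a ghost. We prove that the negative
energy behind this result cannot be avoided in smooth warped backgrounds of
Einstein gravity with flat four-dimensional sections, whatever the matter
content and the number of extra dimensions. Under the null energy condition,
the fraction of Newton's constant carried by massive gravitons is at most eight
times its logarithmic derivative with respect to momentum, at all scales longer
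than the thickness of the source. Without a massless graviton this derivative
has a positive lower bound, whose optimal value we find; for thin sources it is
$0.7215\ldots$. On five-dimensional orbifolds eight is replaced by one, and we
determine how strongly a ghost radion must couple to produce a graviton of
given lifetime. The Gregory-Rubakov-Sibiryakov model saturates the last bound.
\end{abstract}

\section{\large Introduction}

The Randall-Sundrum (RS) model \cite{RS2} shows that an infinite extra
dimension is compatible with Newton's law, provided the warping binds a
massless graviton. Gregory, Rubakov and Sibiryakov (GRS) found that even the
bound state can be dispensed with \cite{GRS}. In their model a narrow resonance
of the Kaluza-Klein (KK) continuum imitates the graviton over an exponentially
large range of distances. In bigravity models a similar part is played by an
ultralight KK state \cite{ross}.

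These constructions contain a brane of negative tension in the bulk, and their
smooth versions violate the null energy condition (NEC) \cite{witten,csaki}.
It was argued in \cite{porrati} that a state of negative norm is needed to give
them the tensor structure of Einstein gravity. Pilo, Rattazzi and Zaffaroni
\cite{PRZ} identified this state with the radion and computed its kinetic term.
They suggested that a fluctuating brane of negative tension is essential for
quasi-localization, and asked whether some consistent modification of the model
exists.

The question has since been examined for several families of five-dimensional
models. The radion action is known for three branes \cite{KMPP}, for any number
of branes \cite{BF} and in the presence of induced curvature \cite{DL}.
A family with non-flat asymptotics was found to violate positivity of energy
as well \cite{STZ}. In five dimensions there is also an elementary argument:
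the NEC makes the logarithm of the warp factor concave, so a
$\mathbb Z_2$-symmetric brane of positive tension always binds a zero mode.
This argument does not say how much of the force is due to the zero mode, and
it does not apply when the internal space has more dimensions, where it may
have necks and throats.

For arbitrary dimension the closest results are those of De Luca, De Ponti,
Mondino and Tomasiello \cite{DT,DDMT1,DDMT2}. They recognized the energy
condition as a lower bound on a weighted Ricci tensor, and obtained bounds on
spin-two masses in terms of the diameter and the Cheeger constants of the
internal space. Masses alone cannot decide our question, however. The RS and
GRS models both have a continuum starting at zero, and they differ in how it
couples to matter.

The purpose of this letter is to bound the couplings. Let $G(p)$ be the
effective Newton constant for spin-two exchange at momentum $p$, and define
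\begin{equation}
\beta(p)=\frac{d\log G}{d\log p}\ ,\qquad \F(p)=1-\frac{G(0)}{G(p)}\ .
\label{defs}
\end{equation}
Gravity looks four-dimensional where $\beta\ll1$, and $\F$ is the share of the
force due to massive modes. A metastable graviton means $\F=1$ together with
$\beta\ll 1$ in some range of momenta. We show that the NEC implies, for a
source of thickness $w$ placed anywhere in the extra dimensions,
\begin{equation}
\F(p)\ \le\ 8\,\beta(p)\qquad\mbox{for all }\ p\le 1/w\ .
\label{main}
\end{equation}
The constant does not depend on the number, size or curvature of the extra
dimensions, nor on the warping. Thus a Newton constant which is nearly constant
over a single octave must be due almost entirely to an exactly massless
graviton. Quasi-localization and bigravity are excluded together.

In two cases we find the best possible inequality. When there is no zero mode,
$\beta$ is bounded below by an explicit function of $pw$, which is optimal in
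every dimension. For matter at a fixed point of a five-dimensional orbifold,
$\F\le\beta$. In the second case we can also drop the NEC, and bound the
lifetime of the graviton in terms of the radion kinetic coefficient of
\cite{PRZ}.

\section{\large The Effective Newton Constant in a Warped Background}

We take Einstein gravity in $D=4+n$ dimensions with minimally coupled matter,
and a Poincar\'e invariant solution
\begin{equation}
ds^2=e^{2\phi(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+g_{mn}(y)\,dy^mdy^n\right).
\label{metric}
\end{equation}
Distances and gradients on the internal space $Y$ always refer to $g_{mn}$.
For a $\mathbb Z_2$ orbifold, $Y$ is the fundamental domain and the fixed
planes form its boundary. We write
\begin{equation}
d\mu=e^{(D-2)\phi}\sqrt g\,d^ny\ ,\qquad V=\mu(Y)\le\infty\ ,
\end{equation}
and $H^1$ denotes the functions with $\int(u^2+|\nabla u|^2)\,d\mu<\infty$.

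We make three regularity assumptions. First, $Y$ is connected and $g$, $\phi$
are smooth. For $n=1$ we also allow kinks in $\phi$, that is, thin branes.
Second, any two interior points are joined by a shortest geodesic lying in the
interior. Third, smooth functions of compact support, which need not vanish on
$\partial Y$, are dense in $H^1$. The last two properties hold whenever $Y$ is
complete and its boundary, if any, is totally geodesic. A boundary carrying a
pure tension {\it of either sign} is of this kind. Indeed, by the junction
conditions its extrinsic curvature is proportional to the induced metric. This
remains true after removing the factor $e^{2\phi}$, and then the $\mu\nu$
components vanish. Completeness itself will not be used, so an AdS$_5$ boundary
at finite conformal distance is also allowed.

Contracting the Ricci tensor of (\ref{metric}) with a null vector, one finds
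that the NEC is equivalent to
\begin{equation}
R_{mn}(g)-(D-2)\left(\nabla_m\nabla_n\phi-\nabla_m\phi\,\nabla_n\phi\right)
\ \ge\ 0\ .
\label{nec}
\end{equation}
We impose it only in the interior of $Y$. As observed in \cite{DDMT1},
(\ref{nec}) is the curvature-dimension condition $CD(0,N)$ for $(Y,g,\mu)$ with
$N=-2$. It is satisfied by scalars and form fields with kinetic terms of the
right sign, with any potential, and by branes of positive tension \cite{DT}.

The squared masses of the spin-two modes are the spectrum of
\begin{equation}
L=-e^{-(D-2)\phi}\,\nabla^m\,e^{(D-2)\phi}\,\nabla_m
\end{equation}
with Neumann conditions, independently of the matter content \cite{CEHS,BE}.
Consider a source $T_{\mu\nu}(x)\,j(y)$, with $T_{\mu\nu}$ conserved and
traceless. The profile $j$ is normalized by $\int j\,d\mu=1$ and has compact
support of diameter at most $w$. Such a source does not excite scalars or bend
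the branes, so it does not matter whether the moduli are stabilized. Up to a
fixed factor, the exchange amplitude at spacelike momentum $p$ is
$T_{\mu\nu}T'^{\mu\nu}\,G(p)/p^2$, where
\begin{equation}
G(p)=p^2\int j\,u\,d\mu=\int\frac{p^2\,d\rho(m)}{p^2+m^2}\ ,\qquad
(L+p^2)\,u=j\ .
\label{G}
\end{equation}
Here $\rho$ is the spectral measure of $j$. Its atom at $m=0$ comes from the
constant wave-function and gives $G(0)=1/V$. It is convenient to introduce
\begin{align}
E&=\int|\nabla u|^2d\mu=\int_{m>0}\frac{m^2\,d\rho}{(p^2+m^2)^2}\ ,\nonumber\\
S&=\int u^2d\mu-\frac1V\Big(\int u\,d\mu\Big)^2
=\int_{m>0}\frac{d\rho}{(p^2+m^2)^2}\ .
\label{ES}
\end{align}
From (\ref{defs}) and (\ref{G}) we have
\begin{equation}
\beta\,G=2p^2E\ ,\qquad \F\,G=p^2\,(E+p^2S)\ .
\label{ratio}
\end{equation}
The problem is therefore to bound $p^2S$ by $E$. All these quantities are
continuous in $j$ for the norm dual to $H^1$. We may thus take $j$ smooth and
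supported in the interior when convenient, and for $n=1$ the results extend to
$\delta$-function sources.

\medskip
Let us first see what the NEC gives in one dimension. For $n=1$ we have
$d\mu=h(t)\,dt$, with $t$ the arc length and $h=e^{3\phi}$, and (\ref{nec})
says that $h^{-1/3}$ is convex. Then $s=h^{-1/2}$ is convex too. Let
$v(t)=\int_t h$ be the volume ahead of $t$; an omitted upper limit always means
the end of the interval. Since $s$ lies above its tangent,
\begin{equation}
s'(t)>0\quad\Longrightarrow\quad
v(t)\le\int_0^\infty\frac{d\tau}{[s(t)+s'(t)\tau]^2}=\frac1{s(t)\,s'(t)}\ .
\label{tail}
\end{equation}
Whatever the sign of $s'$, it follows that
\begin{equation}
\omega\equiv\frac hv+\frac{h'}{2h}=\frac1{s^2v}-\frac{s'}{s}\ \ge\ 0\ .
\label{omega}
\end{equation}
For finite $v$ this means that $v/\sqrt h$ does not increase. For infinite $v$
it means that $h$ does not decrease.

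Suppose that $v$ is finite. Given a function $U$, let
$\bar U(t)=v^{-1}\int_tUh$ be its average ahead of $t$, and put
$\zeta=\sqrt h\,(U-\bar U)$. Then
\begin{equation}
\int_t\zeta^2=\int_t\left[U-\bar U(t)\right]^2h\ ,\qquad
\zeta(t)=-\frac{\sqrt{h(t)}}{v(t)}\int_tU'\,v\ .
\label{zeta}
\end{equation}
In the first identity, which is familiar in statistics \cite{EJ}, both sides
have derivative $-\zeta^2$ and vanish at the end. The second follows by writing
$U(t')-U(t)=\int_t^{t'}U'$ and exchanging the integrals. Neither uses the NEC.

Now let the total volume be finite, and let $U$ vanish outside a subinterval
$[t_1,t_2]$ of length at most $d$. Subtract its mean and call the result
$\tilde U$. This function equals the same constant $c$ on the two sides of
$[t_1,t_2]$. Hence $\int_t\tilde Uh$ is $-c$ times the volume behind at
$t=t_1$, and $+c$ times the volume ahead at $t=t_2$. It must vanish at some
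$t_0\in[t_1,t_2]$. By (\ref{omega}) and (\ref{zeta}), $\zeta$ vanishes beyond
$t_2$, and before $t_2$ it obeys $|\zeta(t)|\le\int_t^{t_2}\sqrt h\,|U'|$.
Integration from one end of an interval of length $d$ has norm $2d/\pi$ as an
operator on $L^2$, so
\[
\int_{t_0}\tilde U^2h=\int_{t_0}^{t_2}\zeta^2
\le\Big(\frac{2d}{\pi}\Big)^2\int_{t_0}^{t_2}U'^2h\ .
\]
The same argument with the orientation reversed applies to $t<t_0$. Adding the
two results,
\begin{equation}
\int U'^2h\ \ge\ \lambda^2\left[\int U^2h-\frac{(\int Uh)^2}{\int h}\right],
\qquad\lambda=\frac{\pi}{2d}\ .
\label{oned}
\end{equation}

To pass to $n\ge2$ we use the needle decomposition of Klartag
(\cite{klartag}, Theorems 1.4 and 1.5), applied to the interior of $Y$. Under
(\ref{nec}) it states the following. Let $\Phi$ be integrable, with bounded
support and $\int\Phi\,d\mu=0$. Among the 1-Lipschitz functions there is one,
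$t$, that maximizes $\int t\,\Phi\,d\mu$. It determines a family of disjoint
open arcs of shortest geodesics, called needles, with these properties:
\begin{itemize}
\item[(a)] $\nabla t$ is the unit tangent to each needle, and two points of
their union lie on the same needle exactly when the difference of their values
of $t$ equals their distance;
\item[(b)] on the union, $\mu$ is a superposition of measures $h(t)\,dt$
carried by the needles, with $h$ smooth and positive and $h^{-1/3}$ convex;
\item[(c)] $\int\Phi\,h\,dt=0$ on almost every needle, and $\Phi=0$ almost
everywhere off the needles.
\end{itemize}
Each needle thus behaves as a five-dimensional model obeying the NEC.

Assume $V<\infty$ for the rest of this section. Let $U\in H^1$ be smooth in the
interior and vanish outside a set of diameter $d$. Take a ball $B$ containing
this set, and choose $\Phi=U-c\,1_B$ with $c=\int U d\mu/\mu(B)$. A needle is a
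shortest geodesic, so it meets the support of $U$ within an interval of length
$d$, and (\ref{oned}) applies. By (c),
$(\int Uh)^2/\int h\le c^2\int 1_B\,h$. Therefore
\[
\int|\nabla U|^2\,h\ \ge\ \lambda^2\int\left(U^2-c^2\,1_B\right)h
\]
on almost every needle, while $U^2-c^21_B=0$ off the needles. Summing with (b)
and letting $B$ exhaust $Y$ gives
\begin{equation}
\int|\nabla U|^2d\mu\ \ge\
\lambda^2\left[\int U^2d\mu-\frac1V\Big(\int U\,d\mu\Big)^2\right].
\label{local}
\end{equation}
This is a relative of the Payne-Weinberger inequality \cite{PW}, whose
extension to negative $N$ \cite{klartag,calderon} gives the mass gap of
\cite{DDMT1}. The difference is that $d$ refers to the support of $U$ and not
to $Y$. For this reason (\ref{local}) remains useful when there is no gap.

The field $u$ does not have bounded support, but we can cut it off by acting on
the mass spectrum. Define
\begin{equation}
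P(m)=\cos\left(\frac{2\pi}{3}\sqrt{\frac{m^2}{p^2}+\frac{25}{16}}\,\right),
\qquad U=P(\sqrt L)\,u\ .
\end{equation}
Since $P(\pm ip)=\cos(\pi/2)=0$, the function $P(m)/(p^2+m^2)$ is even and
entire. It has exponential type $R=2\pi/3p$ and decays as $m^{-2}$ on the real
axis. By the Paley-Wiener theorem, $U$ is a superposition of the waves
$\cos(\tau\sqrt L)\,j$ with $|\tau|\le R$. These travel at unit speed
\cite{CGT}, so the support of $U$ has diameter at most $d=w+4\pi/3p$. For
smooth $j$, $U$ is smooth by elliptic regularity. Eq.~(\ref{local}) becomes
\begin{equation}
\int_{m>0}(m^2-\lambda^2)\,P(m)^2\,\frac{d\rho}{(p^2+m^2)^2}\ \ge\ 0\ ,
\qquad \lambda=\frac\pi{2d}\le\frac{3p}{8}\ .
\label{sumrule}
\end{equation}
For $m\ge\lambda$ we use $P^2\le1$. For $m\le\lambda$ the argument of the
cosine lies between $5\pi/6$ and $\pi$, so that $P^2\ge3/4$. In both cases
\[
(m^2-\lambda^2)\,P(m)^2\ \le\ m^2-\tfrac34\lambda^2\ .
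\]
Hence $E\ge\frac34\lambda^2S$, and (\ref{ratio}) gives
\begin{equation}
\F(p)\ \le\ \left[\frac12+\frac23\Big(\frac83+\frac{2pw}{\pi}\Big)^2\right]
\beta(p)\ .
\label{finite}
\end{equation}
The bracket equals $283/54\simeq5.24$ at $pw=0$ and is less than $7.8$ for
$pw\le1$. This proves (\ref{main}) when there is a massless graviton.

\section{\large The Absence of a Metastable Graviton}

We turn to $V=\infty$, which is the case of the GRS model. Now $\F=1$ and
$S=\int u^2d\mu$, and we look for the smallest value of $\beta$ that the NEC
allows.

In one dimension we saw that $h$ cannot decrease towards an end of infinite
volume. In the appendix we prove the analogous fact for any $n$: there is a
1-Lipschitz function $t$ on $Y$ such that
\begin{equation}
|\nabla t|=1\ \ \mbox{almost everywhere},\qquad
\int\nabla t\cdot\nabla\chi\,d\mu\le0
\label{escape}
\end{equation}
for every Lipschitz $\chi\ge0$ of compact support. It plays the part of the
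Busemann function in the theory of manifolds of non-negative Ricci curvature
\cite{yau}. We shall use it in a weighted energy estimate of the type
introduced by Agmon \cite{agmon}, with weights chosen so that nothing is lost.

Set $p=1$, so that $w$ stands for $pw$. For $0<b<1$ define $\ell>0$ and
$\psi_\ell$ by
\begin{equation}
2\ell\tanh\ell=b\ ,\qquad\psi_\ell=\ell\,(1+\tanh^2\ell)-\tanh\ell\ .
\end{equation}
Both increase with $b$. The equality $\psi_\ell=1-b$ is equivalent to
$\ell\,(1+\tanh\ell)=1$, and holds at $b=\beta_0$, where
\begin{equation}
1-\beta_0=e^{\beta_0-2}\ ,\qquad\beta_0=0.7215\ldots
\label{beta0}
\end{equation}
We fix $b=\beta_*(w)$ by the condition
\begin{equation}
w=\int_{\psi_\ell}^{1-b}\frac{d\psi}{b+\psi^2/(2-b)}\ .
\label{betastar}
\end{equation}
The right hand side decreases continuously from $\infty$ to $0$ as $b$ goes
from $0$ to $\beta_0$. So $\beta_*$ is a positive decreasing function, with
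$\beta_*(0)=\beta_0$. The integral is elementary, and one finds
$\beta_*(1)\simeq0.40$.

Shift $t$ so that the source lies in $\ell\le t\le\ell+w$. Define three
functions of $t$ as follows:
\begin{equation}
\begin{array}{c|c|c|c}
 &\alpha&\psi&\kappa\\ \hline
t\le0&2&0&0\\
0<t\le\ell&2-2t\tanh t&t(1+\tanh^2t)-\tanh t&\tanh t\\
\ell<t\le\ell+w&2-b&\psi'=b+\psi^2/(2-b)&-\psi/(2-b)\\
t>\ell+w&1+\psi&1-b+2(t-\ell-w)&-1
\end{array}
\label{table}
\end{equation}
In the third line $\psi$ starts from $\psi_\ell$, and by (\ref{betastar}) it
ends at $1-b$. Thus $\alpha$ and $\psi$ are continuous, with $\alpha>0$ and
$\psi\ge0$. In each of the four regions differentiation gives
\begin{equation}
\alpha'+2\psi=-2\alpha\kappa\ ,\qquad\alpha-2+\psi'=\alpha\kappa^2\ .
\label{square}
\end{equation}

Write $u_t=\nabla t\cdot\nabla u$. We multiply $(L+1)u=j$ by
$(\alpha-2+b)\,u$, which vanishes on the source, and integrate by parts. We
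also use (\ref{escape}) with $\chi=\psi u^2$. The results are
\begin{align}
\int\left[(\alpha-2+b)\left(|\nabla u|^2+u^2\right)+\alpha'\,u\,u_t\right]d\mu
&=0\ ,\label{id1}\\
\int\left[2\psi\,u\,u_t+\psi'\,u^2\right]d\mu&\le0\ .\label{id2}
\end{align}
For bounded weights both steps are legitimate, by the density of compactly
supported functions in $H^1$. To allow for the linear growth of $\alpha$ and
$\psi$, first multiply the equation by $u\min\{(t-\ell-w)_+,\Lambda\}$ and let
$\Lambda\to\infty$. This shows that
$\int(t-\ell-w)_+(|\nabla u|^2+u^2)\,d\mu\le\int|u||\nabla u|\,d\mu<\infty$.
One can then replace $t$ by $\min\{t,\Lambda\}$ in the weights and remove the
cutoff by dominated convergence.

Adding the left hand sides of (\ref{id1}) and (\ref{id2}) to $(2-b)E-bS$ and
using (\ref{square}), we obtain a perfect square,
\begin{align}
2E-b\,(E+S)&\ge\int\left[\alpha|\nabla u|^2+(\alpha'+2\psi)\,u\,u_t
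+(\alpha-2+\psi')\,u^2\right]d\mu\nonumber\\
&=\int\alpha\,|\nabla u-\kappa\,u\,\nabla t|^2\,d\mu\ \ge\ 0\ .
\label{sos}
\end{align}
By (\ref{ratio}), every background of infinite volume obeying the NEC therefore
has
\begin{equation}
\beta(p)\ \ge\ \beta_*(pw)\qquad\mbox{for all }p>0\ .
\label{sharp}
\end{equation}
For $pw\le1$ this is stronger than (\ref{finite}), and the proof of
(\ref{main}) is complete.

The function $\beta_*$ cannot be improved. On the flat half-line $t\ge0$ take
$u=\exp\int_0^t\kappa$. It equals $\cosh t$ for $t<\ell$ and is proportional to
$e^{-t}$ for $t>\ell+w$. Hence $j=u-u''$ is supported in $[\ell,\ell+w]$, and
it can be normalized since $\int j=\int u>0$. Both inequalities in (\ref{sos})
are then equalities. The product with an arbitrarily small flat torus shows
that the bound is optimal for every $n$. As a check, a thin source at distance
$a$ from the wall has $G=\frac p2(1+e^{-2pa})$ and
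$\beta=1-2pa/(1+e^{2pa})$, whose minimum is (\ref{beta0}). Thus no geometry
with positive energy and infinite volume imitates four-dimensional gravity
better than a mirror in flat five-dimensional space.

Eq.~(\ref{main}) has a useful integrated form, valid for any $V$. It says that
$p^{-1/8}\,[G(p)-G(0)]$ does not decrease for $p\le1/w$. For $2pw\le1$ we get
$G(2p)-G(p)\ge(2^{1/8}-1)\,[G(p)-G(0)]$, and so
\begin{equation}
G(2p)\le(1+\epsilon)\,G(p)\quad\Longrightarrow\quad
G(0)\ge(1-12\,\epsilon)\,G(p)\ .
\label{octave}
\end{equation}
If Newton's constant changes by less than one part in twelve over one such
octave, a normalizable massless graviton exists. Since $G$ is monotonic,
(\ref{octave}) also limits its total variation over all longer distances.

\section{\large The Strength of the Ghost Radion}

Having shown that the NEC must fail, we now ask by how much. We go back to the
setting of \cite{PRZ},
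\begin{equation}
ds^2=e^{2\phi(z)}\eta_{\mu\nu}dx^\mu dx^\nu+dz^2\ ,\qquad\phi(0)=0\ ,
\end{equation}
with a symmetry $z\to-z$, gravitational Lagrangian $2M^3R$, and matter on a
brane at $z=0$. The warp factor is any continuous, piecewise smooth function,
and no energy condition is assumed. The conformal coordinate
$t=\int_0^ze^{-\phi}dz$ either covers a half-line or ends at a second fixed
plane.

Define
\begin{equation}
k(z)=-\frac{d\phi}{dz}\ ,\qquad
\bar k(z)=\frac{e^{2\phi(z)}}{2\int_ze^{2\phi}\,dz'}\ ,
\end{equation}
with $\bar k=0$ if the integral diverges. Imagine discarding the region between
the origin and $z$, and closing the rest with a $\mathbb Z_2$ brane. The Planck
mass on this brane is $\hat M^2(z)=M^3/\bar k$. In \cite{PRZ} the radion
Lagrangian $\frac12Cf\Box f$ was shown to agree with the brane bending
computation \cite{garriga} through the relation
\begin{equation}
\frac{24}{C(z)}=\frac1{\hat M^2(z)}-\frac{k(z)}{M^3}
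=\frac{\bar k-k}{M^3}\ .
\label{C}
\end{equation}
That computation concerns the Lykken-Randall (LR) background \cite{LR}, with
$k=k_L$ for $z<r$ and $k=k_R$ for $z>r$, and its limit $k_R=0$, which is the
GRS model. For a general warp factor we take (\ref{C}) as the definition of the
radion coefficient. The quantity that controls the graviton turns out to be
\begin{equation}
\Theta(z)=\exp\int_z\left(3k-4\bar k\right)_+dz'
=\exp\int_zM^3\left(-\frac{72}{C}-\frac1{\hat M^2}\right)_+dz'\ ,
\label{Theta}
\end{equation}
where $x_+=\max\{x,0\}$. We assume that $\Theta(0)$ is finite, since otherwise
the bounds below are empty.

With $h=e^{3\phi}$, the field of the source obeys $(hu')'=p^2hu$ and
$u'(0)=-1$, primes being derivatives in $t$. From
$-huu'=\int_t(u'^2+p^2u^2)h>0$ we see that $u>0$ and $u'<0$ in the interior.
Put $\xi=-\sqrt h\,u'$ and $\zeta=\sqrt h\,(u-\bar u)$, with $\bar u=0$ and
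$h/v=0$ if the volume is infinite. Both functions are positive, and by
(\ref{zeta})
\begin{equation}
E=\int\xi^2dt\ ,\qquad S=\int\zeta^2dt\ ,\qquad
\xi(0)=1\ ,\qquad p^2\zeta(0)=G(p)-G(0)\ .
\label{dict}
\end{equation}
For finite volume we have $\bar u'=-(h/v)(u-\bar u)$, and integrating the field
equation gives $-hu'=p^2v\,\bar u$. For finite or infinite volume one then
finds
\begin{equation}
\zeta'=-\xi+\omega\,\zeta\ ,\qquad\xi'=-p^2\zeta-\omega\,\xi\ .
\end{equation}
Here $\omega$ is the function defined in (\ref{omega}), now of either sign, and
$2\omega\,dt=(4\bar k-3k)\,dz$. The ratio $\theta=p\,\zeta/\xi$ satisfies
\begin{equation}
\theta'=p\,(\theta^2-1)+2\omega\,\theta\ .
\label{riccati}
\end{equation}
Since $\Theta\ge1$, the function $q=\theta/\Theta$ obeys
\[
q'=p\left(\Theta q^2-\Theta^{-1}\right)+2\omega_+\,q\ \ge\ p\,(q^2-1)\ .
\]
Suppose that $q>1$ somewhere. Then $q$ increases from that point on. On a
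half-line it would diverge at finite $t$, which is impossible. At a second
fixed plane $\xi$ vanishes linearly and $\zeta$ quadratically, so $q\to0$,
again a contradiction. We conclude that $\theta\le\Theta\le\Theta(0)$
everywhere. Eqs.~(\ref{dict}) and (\ref{ratio}) now give, for every $p>0$,
\begin{equation}
G(p)-G(0)\ \le\ p\,\Theta(0)\ ,\qquad
\F(p)\ \le\ \frac{1+\Theta(0)^2}{2}\ \beta(p)\ .
\label{fived}
\end{equation}

There are three consequences. First, under the NEC $\omega\ge0$, so that
$\Theta=1$ and
\begin{equation}
\F(p)\le\beta(p)\ .
\label{one}
\end{equation}
The flat half-line, with $G=p$, gives equality. The factor 12 in
(\ref{octave}) is replaced by 1. In the RS model, for instance,
$\theta(0)=K_0(p/k)/K_1(p/k)$, which is indeed less than one.

Second, a weakly coupled ghost is not enough. If (\ref{one}) fails at a single
momentum, there must be a point where $3k>4\bar k$, that is
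\begin{equation}
-\frac{24}{C(z)}>\frac{1}{3\hat M^2(z)}\ \ge\ 0\ .
\label{threshold}
\end{equation}
This is the negative sign found in \cite{PRZ}, now for an arbitrary warp factor
and with a minimum strength. In the LR model with $k_L,k_R>0$, $\bar k$ lies
between $k_L$ and $k_R$. The radion is a ghost for all $k_R<k_L$, yet
(\ref{one}) continues to hold for $k_R\ge\frac34k_L$.

Third, the ghost limits the lifetime. Suppose that massive modes still supply a
Newton constant $G_*$ at momentum $\Gamma$, in the sense that
$G(\Gamma)-G(0)\ge G_*$. Then
\begin{equation}
\Gamma\ \ge\ G_*\,
\exp\left[-\int_0M^3\left(-\frac{72}{C}-\frac1{\hat M^2}\right)_+dz\right].
\label{width}
\end{equation}
At short distances $G\simeq p$, so $G_*/\Gamma$ measures the extent of the
four-dimensional window. In the GRS model $\hat M=\infty$ and $C=-24M^3/k_L$
for $z<r$. With the RS value $G_*=2k_L$, the right hand side is
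$2k_Le^{-3k_Lr}$, which is the scale of the graviton width \cite{GRS,csaki}.
In fact the model saturates the first bound in (\ref{fived}) as $p\to0$. One
has $\theta=1$ in the flat region, and between the branes (\ref{riccati})
reduces in this limit to $\theta'=2\omega\theta$. Hence
$\theta(0)\to e^{3k_Lr}=\Theta(0)$.

\section{\large Conclusions}

We have shown that the negative energy found in \cite{PRZ} is not a peculiarity
of the GRS background. Under the NEC, massive gravitons cannot carry a sizeable
part of the force without making Newton's constant run at the same scale. In
any background of our class which violates (\ref{main}), the NEC fails in the
bulk. For a theory of scalars, form fields and branes, this requires a kinetic
term of the wrong sign or a negative tension away from the boundary. Adding
dimensions or fluxes, giving up the $\mathbb Z_2$ symmetry, placing negative
tensions on the boundary, or stabilizing the moduli as in \cite{GW} does not
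help. Within this class, the question raised in \cite{PRZ} has a negative
answer. The tensor structure of the propagator was never used, so screening the
scalar polarization would not remove the obstruction.

Some points remain open. We do not claim that (\ref{finite}) is optimal: for
thin sources the best constant valid for all $V$ lies between
$1/\beta_0\simeq1.39$ and $283/54$. For $n\ge2$ we have established the
violation of the NEC without identifying a four-dimensional ghost mode, and we
have not treated singular sources, such as orientifold planes of higher
codimension. Finally, our assumptions exclude higher-curvature terms, curvature
terms on the brane \cite{DGP} and anti-de Sitter branes \cite{KR}. The last two
are known to give four-dimensional gravity without a zero mode.

\appendix
\section{\large A function that increases towards infinite volume}

We prove (\ref{escape}), assuming the NEC and $V=\infty$. For $n=1$, let $t$ be
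the arc length oriented towards an end of infinite volume. By (\ref{tail}),
$h'\ge0$, and an integration by parts gives $\int\chi'h\le0$.

For $n\ge2$ we transport a fixed set to a set of very large volume, an idea
used for isoperimetric inequalities in \cite{CM}. Fix a compact set
$B_0\subset Y$, and $\delta>0$ such that the closed $\delta$-neighbourhood $B$
of $B_0$ is compact. Since $V=\infty$, there is a compact set $B'$, disjoint
from $B$, for which $\varepsilon=\mu(B)/\mu(B')$ is as small as we wish. Apply
the needle decomposition to $\Phi=\varepsilon\,1_{B'}-1_B$. By (c) the needles
cover almost all of $B\cup B'$, so $|\nabla t|=1$ almost everywhere on $B$.

By Kantorovich duality (\cite{villani}, Theorem 5.10), the measures $\mu|_B$
and $\varepsilon\mu|_{B'}$ have a coupling concentrated on pairs $(y,y')$ with
$t(y')-t(y)={\rm dist}(y,y')$. By (a), $y'$ lies ahead of $y$ on the same
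needle. Take any measurable family of needles, and let $A$ be the part of their
union with $t>\tau$. Then $\mu(A\cap B)\le\varepsilon\,\mu(A\cap B')$. The
family is arbitrary, so on almost every needle
\begin{equation}
\int_\tau1_B\,h\ \le\ \varepsilon\int_\tau1_{B'}\,h\ .
\label{ahead}
\end{equation}
This holds for all rational $\tau$, and hence for all $\tau$.

Suppose that the point $\tau$ of such a needle lies in $B_0$. The left hand
side of (\ref{ahead}) is positive, so the needle goes on to meet $B'$. In
particular it contains $[\tau,\tau+\delta]$, and this segment lies in $B$.
Suppose also that $s=h^{-1/2}$ has $s'(\tau)>0$, and let $\sigma\ge s'(\tau)$
be the slope of its chord over the segment. By convexity, $s$ is below the
chord on the segment and above its continuation afterwards. Eq.~(\ref{ahead})
then gives
\[
\frac{\delta}{s(\tau)\,s(\tau+\delta)}\le\int_\tau^{\tau+\delta}h
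\le\varepsilon\int_{\tau+\delta}h
\le\frac{\varepsilon}{\sigma\,s(\tau+\delta)}\ .
\]
Thus $s'/s\le\varepsilon/\delta$, or $h'\ge-(2\varepsilon/\delta)\,h$, at every
point of the needle in $B_0$.

Let $\chi\ge0$ be Lipschitz with support in $B_0$. It vanishes near the forward
end of each needle. When $\int\chi'h$ is integrated by parts, the term from the
rear end is not positive. Summing over the needles,
\begin{equation}
\int\nabla t\cdot\nabla\chi\,d\mu\ \le\
\frac{2\varepsilon}{\delta}\int\chi\,d\mu\ .
\label{almost}
\end{equation}

Now let $B_0$ run through an exhaustion of $Y$, with $\varepsilon/\delta\to0$.
Call the corresponding functions $t_i$, and normalize them to vanish at a fixed
point. A subsequence converges locally uniformly to a 1-Lipschitz function $t$,
and the gradients converge weakly. The inequality in (\ref{escape}) follows
from (\ref{almost}).

It remains to show that $|\nabla t|=1$. Fix $\chi\ge0$, and let $e_i$ be the
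maximum of $|t_i-t|$ on its support. Apply (\ref{almost}) for $t_i$ to the
non-negative function $(t_i-t+e_i)\,\chi$. Since $|\nabla t_i|=1$ on the
support for large $i$, we find
\[
\int\chi\,\left(1-\nabla t_i\cdot\nabla t\right)d\mu\ \le\ {\rm const}\cdot e_i\ .
\]
In the limit $\int\chi\,(1-|\nabla t|^2)\,d\mu\le0$. As $|\nabla t|\le1$, we
obtain $|\nabla t|=1$ almost everywhere.

\end{document}
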